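\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\HH}{\overline{\mathcal H}_3}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\tsi}{\tilde{\sigma}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\step}[2]{\medskip\noindent Step #1: {\it #2}\smallskip}
\numberwithin{equation}{section}

\title[The torsion of surfaces with $p_g=0$ and $K^2=7$]{The torsion of surfaces with $p_g=0$, $K^2=7$ and non-birational bicanonical map}
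\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the first homology groups of the minimal complex surfaces of general type with $p_g=0$, $K^2=7$ and non-birational bicanonical map. Such a surface $S$ is either an Inoue surface, or it has $H_1(S,\Z)\cong\Z_2^3\times\Z_{2n}$ with $1\le n\le 5$.\par
Each of the five values of $n$ is attained by a $2$-dimensional family. Hence exactly six groups occur, and these surfaces lie in at least six connected components of the moduli space.

\noindent 2020 Mathematics Classification: 14J29.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g(S)=0$ and $K_S^2\ge7$ whose bicanonical map is not birational. Mendes Lopes and Pardini \cite{mp1,mp2} proved that $K_S^2$ is $7$ or $8$, that the bicanonical map has degree $2$, and that the associated involution $\si$ is the hyperelliptic involution of a genus $3$ fibration $f\colon S\to\pp^1$. The surfaces with $K_S^2=8$ were classified by Pardini \cite{pa}. For $K_S^2=7$ the fibration has five double fibres and one reducible fibre, and it is asked in \cite{mp2} whether the reducible fibre must be double.

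The case $K_S^2=7$ has since been studied through the fixed curve $R$ of $\si$. Chen, Shin and Zhang \cite{csz} reduced $R$ to three types. The first characterizes the surfaces of Inoue \cite{in}, by \cite{cs}, and the second was excluded in \cite{ccsz}. The third type, in which $R$ is irreducible, is left open in these papers. Inoue surfaces form a connected component of the moduli space, and their first homology group was computed by Bauer and Catanese \cite{bc}.

Here we find the optimal bound for the torsion in the remaining case, and the complete list of the groups that occur:

\begin{thm}\label{main}
Let $S$ be a minimal complex surface of general type with $p_g(S)=0$, $K_S^2=7$ and non-birational bicanonical map. Then one of the following holds:
\begin{itemize}
\item[i)] $S$ is an Inoue surface, and $H_1(S,\Z)\cong\Z_2^4\times\Z_4$;
\item[ii)] $H_1(S,\Z)\cong\Z_2^3\times\Z_{2n}$, with $1\le n\le5$.
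\end{itemize}
\smallskip

\noindent Conversely, for every $n=1,\dots,5$:
\begin{itemize}
\item[iii)] there is a $2$-dimensional family of surfaces as in ii);
\item[iv)] these surfaces have a fibration $f$ as above whose reducible fibre is not double.
\end{itemize}
\end{thm}

To prove the bound, we attach to each torsion line bundle a theta function on the relative Jacobian of $f$. Its first Taylor coefficients lie in vector spaces of small dimension, and we evaluate the resulting relations on the reducible fibre. The examples are obtained by smoothing a union of two ruled surfaces. For this we use the description of fibred surfaces as twisted stable maps, due to Abramovich and Vistoli \cite{av}.

\medskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. Homology has integral coefficients unless otherwise stated, and $\Z_m$ is the cyclic group of order $m$. A fibre is called reducible if its support is. We write $\chi_{\rm top}$ for the Euler number and $t_v$ for translation by $v$.

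\section{The genus 3 fibration and its theta divisor}

In this section and the next, $S$ is a surface as in Theorem \ref{main}. We start by stating the known results that we use.

\begin{thm}\label{known}
\begin{itemize}
\item[i)] {\rm(\cite[\S3]{mp2})} $K_S$ is ample, and $S/\si$ is a rational surface with $11$ nodes. The fibration $f$ is induced by a fibration $h\colon S/\si\to\pp^1$ in rational curves. Both have five double fibres and one reducible fibre, which has two components. The reducible fibre of $f$ contains a curve $A$ with $A^2=-1$, $K_SA=1$.
\item[ii)] {\rm(\cite[Thm.~1.2]{csz}, \cite[Thm.~1.1]{ccsz}, \cite{cs})} $R$ is reducible if and only if $S$ is an Inoue surface.
\item[iii)] {\rm(\cite[Thm.~1.1, Cor.~2.3]{ch})} If an involution of $S$ other than $\si$ commutes with $\si$, then $S$ is an Inoue surface.
\item[iv)] {\rm(\cite{bc})} An Inoue surface has $H_1\cong\Z_2^4\times\Z_4$.
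\end{itemize}
\end{thm}

Let $F$ be a general fibre of $f$ and let $2D_1,\dots,2D_5$ be the double fibres. As in \cite{mp2}, take a Galois cover $\psi\colon C\to\pp^1$ with group $\Ga=\Z_2^2$, branched at the corresponding five points. The normalized base change $g\colon X\to C$ is \'etale over $S$. We denote by $\tsi$ its hyperelliptic involution. Fix a point $p\in C$ lying over the reducible fibre of $f$.

\begin{lem}\label{fibres}
\begin{itemize}
\item[i)] The reducible fibre of $f$ is $A+A'$ or $2(A+A')$, with $AA'=1$. Apart from $A\cap A'$, the supports of the fibres of $f$ have altogether two nodes or one cusp.
\item[ii)] The fibre $g^{-1}(p)$ is of one of the following types:
\begin{itemize}
\item[(I)] $A+G$, where $G$ is irreducible of arithmetic genus $2$ and meets $A$ at a point $w$ with $\omega_G=\OO_G(2w)$;
\item[(II)] a chain $A+B+A^*$ of irreducible curves of arithmetic genus $1$. The points $w=A\cap B$, $w^*=B\cap A^*$ are fixed by $\tsi$. The stabilizer of $p$ exchanges $A$ and $A^*$ and acts freely on $B$.
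\end{itemize}
\item[iii)] Outside the orbit of $p$, the fibres of $g$ are flat double covers of $\pp^1$.
\end{itemize}
\end{lem}
\begin{proof}
Write the reducible fibre as $aA+bA'$. Then $a=bAA'$, $A'^2=-(AA')^2$ and $b(AA'+K_SA')=4$. Since $K_SA'>0$, adjunction leaves the cases $(a,b)=(1,1),(2,2),(2,1)$. In the last one $A'$ is smooth rational and $AA'=2$. Now
$$\sum_t\bigl(\chi_{\rm top}(F_t)+4\bigr)=\chi_{\rm top}(S)+8=13.$$
A reduced fibre contributes the sum of its Milnor numbers, and $2D_i$ contributes $2$ plus the sum of those of $D_i$. A fibre $2A+A'$ would contribute at least $4$, which is too much. So the Milnor numbers add up to $3$, and i) follows.

The involution $\si$ preserves $A$ and $A'$. It is nontrivial on both, since they have positive arithmetic genus and their images are smooth rational curves. If the fibre is reduced, this gives (I). If it is double, then $g^{-1}(p)$ is a connected \'etale double cover of $A+A'$. Near $A\cap A'$ we can write $f=(xy)^2$. As $\si$ acts by $-1$ on the tangent plane, it preserves $xy$, so $\tsi$ fixes both points over $A\cap A'$. The fibres of $X/\tsi\to C$ contain no loops. Hence the cover splits over one of $A$, $A'$, and over only one because it is connected. Calling that component $A$, we get (II).

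On the minimal resolution of $S/\si$, an irreducible fibre of $h$ gives either a smooth fibre or, if it is double, a chain with self-intersections $-2,-1,-2$. In both cases $X/\tsi\to C$ is a $\pp^1$-bundle near the corresponding fibres. This proves iii).
\end{proof}

In case (II) we put $G=B+A^*$.

All vector bundles on $C$ will be $\Ga$-equivariant. {\em We write $H^i(V)$ for the invariant part of the cohomology, and $\deg V$ for the degree divided by $4$.} Let $r_i(V)$ be the dimension of the $(-1)$-eigenspace of the stabilizer on the fibre of $V$ at a point over the $i$-th branch point. Riemann--Roch on $\pp^1$ gives
\begin{equation}\label{rr}
\chi(V)=\deg V+\rk V-\tfrac12\textstyle\sum_i r_i(V).
\end{equation}
A line bundle of degree $0$ with all $r_i=0$ is trivial. The canonical bundle $K$ of $C$ has degree $\frac12$ and $r_i(K)=1$.

Let $E=g_*\omega_{X/C}$. Since $p_a(D_i)=2$, we have $r_i(E)=1$. Since $p_g(S)=q(S)=0$, the bundles $E^*$ and $E\otimes K$ have no cohomology. So (\ref{rr}) gives $\deg E=\frac12$, and $\det E\cong K$.

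The fibres of $g$ are reduced, so $J=\Pic^0_{X/C}$ is a smooth separated group scheme with connected fibres \cite[\S9.4]{blr}. Its Lie algebra is $E^*$, and its fibre at $p$ is $J_A\times J_G$. Let $\Theta\subset J$ be the closure of the set of classes $\OO(x-y)$ on the smooth fibres. It is a symmetric divisor, and on a smooth fibre its only singular point is the origin. Put $L=\OO_J(\Theta)$.

Choose a basis $e_0,e_1,e_2$ of the fibre $E_p=H^0(\omega_A)\oplus H^0(\omega_G)$ as follows. The form $e_0$ spans $H^0(\omega_A)$. In case (I), $e_1,e_2$ span $H^0(\omega_G)$ and $e_2$ has divisor $2w$. In case (II), $e_1$ spans $H^0(\omega_B)$ and $e_2$ spans $H^0(\omega_{A^*})$.

\begin{prop}\label{theta}
\begin{itemize}
\item[i)] $\Theta$ cuts on $J_A\times J_G$ the divisor $(0\times J_G)+(J_A\times\Theta_G)$. In case (I), $\Theta_G$ consists of the classes $\OO_G(x-w)$ with $x$ a smooth point. In case (II), $\Theta_G=(\{w^*-w\}\times J_{A^*})+(J_B\times0)$.
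\item[ii)] $L$ is trivial on the zero section. The leading term of the equation of $\Theta$ there is a section $\qq\in H^0(\Sym^2E)$, with $\qq(p)=e_0e_2$ and nondegenerate outside the orbit of $p$.
\item[iii)] $H^0(E^*\otimes K)=0$, and $H^0(E)$ is spanned by one section $e$. The coefficient of $e_1$ in $e(p)$ is not zero.
\end{itemize}
\end{prop}
\begin{proof}
Locally on $C$, put $\vartheta=\OO_X(x+\tsi x)$, where $x$ is a section through a general point of the fibre. At $p$, take this point on $G$ in case (I) and on $B$ in case (II). Consider the determinantal divisor $\{\xi\in J: h^0(\vartheta\otimes\xi)>0\}$. It coincides with $\Theta$ provided that it contains no fibre of $J$, and this will be clear from what follows.

On a double cover of $\pp^1$ we have $\vartheta=\OO(1)$, $\omega=\OO(2)$ and $h^0(\vartheta)=2$. Near the origin the divisor is given by a $2\times2$ determinant, whose linear part is the multiplication $H^0(\OO(1))\otimes H^0(\OO(1))\to H^0(\OO(2))$. So the leading term is the equation of the canonical conic, which is nondegenerate.

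On $g^{-1}(p)$ use the sequence
$$0\to(\vartheta\otimes\xi)|_G(-w)\to\vartheta\otimes\xi\to\xi|_A\to0,$$
and in case (II) the similar one at $w^*$. All terms have Euler characteristic $0$, so the determinant is a product. This gives i), and shows that the leading term at $p$ is $e_0e_2$.

Extend the basis $e_j$ to a local frame in which $\qq=e_0e_2+ue_1^2$. This quadratic differential is zero on $X$. The section $e_0$ of $\omega_{X/C}$ vanishes on the component adjacent to $A$, but not on $A$. It vanishes there to order exactly $1$, because $\omega_{X/C}A=1$. In case (II) the same holds for $e_2$. Comparing orders along $G$, respectively $B$, we see that $u$ has order $1$ in case (I) and $2$ in case (II). In both cases the divisor of $\det\qq$ is $\psi^*(\psi(p))$. If $L_0$ is the restriction of $L$ to the zero section, we get $(\det E)^2\otimes L_0^3\cong\psi^*\OO(1)\cong K^2$. Hence $L_0$ is trivial, which proves ii).

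The map $\qq\colon E^*\to E$ is injective, so $H^0(E^*\otimes K)\subset H^0(E\otimes K)=0$. By duality and (\ref{rr}), $h^0(E)=\chi(E)=1$. Near $p$ the cokernel of $\qq$ is $(\OO/u)e_1$. In case (II) the stabilizer fixes $e_1(p)$ and changes the sign of a local coordinate. So in both cases an invariant section of $E$ with no $e_1$ term at $p$ lies in the image of $\qq$. As $H^0(E^*)=0$, iii) follows.
\end{proof}

\begin{prop}\label{ample}
If $S$ is not an Inoue surface, then $E$ is ample and $h^0(\Sym^2E)\le3$.
\end{prop}
\begin{proof}
By Fujita's theorem \cite{cd}, $E$ is the direct sum of an ample bundle and a unitary bundle $U$ which is flat for the Gauss--Manin connection. Both summands are canonical, hence equivariant. So $U$ comes from a local subsystem $\mathbb U$ of type $(1,0)$ of $R^1f_*\C$, over the smooth locus of $f$. Since $U^*$ has no cohomology, $2\rk U=\sum r_i(U)\le5$.

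Suppose that $\rk U=2$. The orthogonal complement of $\mathbb U\oplus\overline{\mathbb U}$ is a real variation of Hodge structure of rank $2$. By Lemma \ref{fibres}, i), its local monodromy is $\pm1$ except at two points at most. Its period map then gives a holomorphic map from $\C$ to the disc, which is constant. So $f$ is isotrivial. This is impossible, since the stable reduction of $g^{-1}(p)$ has a separating node.

Suppose that $\rk U=1$. Choose $i$ with $r_i(U)=1$, let $\tilde D$ be a fibre of $g$ over $D_i$, and take $F$ close to $\tilde D$. Topologically, $F$ is obtained from $\tilde D$ by inserting Milnor fibres, so the free involution of $\tilde D$ induces a free topological involution of $F$. Its $(-1)$-eigenspace in $H^1(F,\C)$ has dimension $2$. By the invariant cycle theorem it contains $\mathbb U\oplus\overline{\mathbb U}$, so it equals this plane. Thus the symplectic involution with this eigenspace is integral, commutes with the monodromy and preserves the Hodge structures. By Torelli's theorem it comes from an involution of the generic fibre of $f$, and hence of $S$. This contradicts Theorem \ref{known}, iii).

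So $E$ is ample. Then $H^0(\Sym^2E^*)=0$, and by duality and (\ref{rr})
$$h^0(\Sym^2E\otimes K)=5+6-10=1.$$
Regard sections of $\Sym^kE$ as polynomials on the fibres of $E^*$. The Jacobian determinant $s\mapsto de\wedge d\qq\wedge ds$ is a linear map from $H^0(\Sym^2E)$ to the $1$-dimensional space $H^0(\Sym^2E\otimes\det E)$.

On a general fibre this map is the action of a nonzero element of $\mathfrak{so}(\qq)\cong\mathfrak{sl}_2$ on quadratic forms. That representation has two irreducible summands, so the kernel is spanned by $\qq$ and $e^2$. The section $e$ has no zeros, for otherwise $E$ would have a quotient of degree $\le0$. So $\qq$ and $e^2$ are independent at every point, and they span the kernel on global sections as well.
\end{proof}

\section{The main result}

In this section $S$ is not an Inoue surface. Let $T$ be the torsion subgroup of $\Pic(S)$, which is dual to $H_1(S)$, and let $\bar T$ be its image in $\Pic(F)$. The cokernel of $H_1(F)\to H_1(S)$ is the first homology group of $\pp^1$ with five orbifold points of order $2$. So we have an exact sequence
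\begin{equation}\label{tors}
0\to\Z_2^4\to T\to\bar T\to0.
\end{equation}
A torsion bundle has degree $0$ on every curve, so $\bar T$ is a group of $\Ga$-invariant sections of $J$. We write $v(p)=(v_A,v_G)$.

\begin{thm}\label{bound}
The group $\bar T$ is cyclic of order $n\le5$, and $H_1(S)\cong\Z_2^3\times\Z_{2n}$.
\end{thm}
\begin{proof}
We divide the proof into seven steps.

\step{1}{Each $v\in\bar T$ has a theta function.}

Let $m$ be the order of $v$ and put $\Theta_v=t_v^*\Theta$. The fibres of $J$ are irreducible. So, by the theorem of the square, $m(\Theta_v-\Theta)$ is linearly equivalent to the pull-back of a divisor $M$ on $C$. Summing the translates by the multiples of $v$ shows that $mM$ is principal. Hence for some $N>0$ there is a $\Ga$-invariant rational function $\varphi_v$ on $J$ with divisor $N(\Theta_v-\Theta)$, and
\begin{equation}\label{norm}
\textstyle\prod_{j=1}^m t_{jv}^*\varphi_v\quad\text{is constant.}
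\end{equation}

Let $\theta$ be the section of $L$ defining $\Theta$ and put $\theta_v=\theta\varphi_v^{1/N}$. Near the zero section this is a holomorphic section of $L$ twisted by a flat line bundle of finite order on $C$, and its divisor is $\Theta_v$. By Proposition \ref{theta}, ii), the flat bundle is isomorphic to $v^*L$. Over the $i$-th branch point, $0$ and $v$ both lie in the image of $\Pic^0(D_i)$, which is connected and pointwise fixed by the stabilizer. So $r_i(v^*L)=0$, and the flat bundle is trivial. Thus $\theta_v$ is an invariant section of $L$ near the zero section.

We expand such sections in exponential coordinates $z$ on the fibres of $J$. We use local trivializations of $L$ that extend the one on the zero section and make $\theta$ an even function. Two of them differ by a factor $1+O(z^2)$. So, for an invariant section of a power of $L$:
\begin{itemize}
\item the constant term is a number;
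\item the linear term lies in $H^0(E)$;
\item if the constant term is zero, the quadratic term lies in $H^0(\Sym^2E)$.
\end{itemize}

By Rosenlicht's theorem, a unit on a connected algebraic group is a constant times a character. Hence on the fibre at $p$, with coordinates $z_j=e_j$,
$$\theta_v=a_v(z_0)\,b_v(z_1,z_2).$$
Here $a_0$ and $b_0$ are odd local equations of $0\in J_A$ and of $\Theta_G$. The quotients $a_v/a_0$ and $b_v/b_0$ are $N$-th roots of rational functions on $J_A$ and $J_G$. These functions are determined, up to constants, by their divisors and by (\ref{norm}).

\step{2}{Let $v\ne0$. Then $v_A\ne0$ and $v_G\ne0$, so that $Z(v)=a_v'(0)/a_v(0)$ is defined. If $\partial_1b_v(0)=0$, then $db_v(0)=0$ and $Z(v)=0$.}

The linear term of $\theta_v$ is $c_ve$ for a constant $c_v$. At $p$ this reads
\begin{equation}\label{lin}
a_v'(0)b_v(0)\,e_0+a_v(0)\,db_v(0)=c_v\,e(p).
\end{equation}
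On a smooth fibre $\Theta$ is not singular at $v$, so the constants $\theta_v(0)$ and $c_v$ are not both zero. By Proposition \ref{theta}, iii),
\begin{equation}\label{alt}
a_v(0)b_v(0)\ne0\qquad\text{or}\qquad a_v(0)\,\partial_1b_v(0)\ne0.
\end{equation}
Since $a_0(0)=b_0(0)=\partial_1b_0(0)=0$, this gives $v_A\ne0$ and $v_G\ne0$. If $\partial_1b_v(0)=0$, then $c_v=0$ and $b_v(0)\neq0$, and the last claim follows from (\ref{lin}).

\medskip
In Steps 3--6 we assume that $\bar T/\pm1$ has at least four elements, and derive a contradiction. By Step 2 the curve $A$ is then not cuspidal. If it is smooth, we have
$$d\log(a_v/a_0)=\bigl(\zeta(z+v)-\zeta(z)-\eta(v)\bigr)dz,\qquad Z(v)=\zeta(v)-\eta(v).$$
Here $v$ stands for a lift of $v_A$, $\zeta$ is the Weierstrass function, and $\eta$ is the $\R$-linear extension of the quasi-period map. If $A$ is nodal, the same formulas hold with $\zeta=\coth$ and $\eta=0$. In both cases put $\wp=-\zeta'$.

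\step{3}{If $Z(v)=0$ for all $v\ne0$, then $\bar T\cong\Z_2^2$.}

Given $v\ne0$, choose $u\ne0,\pm v$. The addition formula gives
$$0=Z(u\pm v)-Z(u)-Z(\pm v)=\frac12\,\frac{\wp'(u)\mp\wp'(v)}{\wp(u)-\wp(v)}.$$
Hence $\wp'(v)=0$, and $\bar T$ embeds in the $2$-torsion of $J_A$.

\medskip
Let $\NN\subset H^0(\Sym^2E)$ be the space of sections whose value at $p$ contains neither $e_0e_1$ nor $e_0e_2$. As $\qq\notin\NN$, Proposition \ref{ample} gives $\dim\NN\le2$.

\step{4}{If $\dim\NN=2$, then $e^2\in\NN$ and $Z(v)=0$ for all $v\ne0$.}

In this case $H^0(\Sym^2E)=\C\qq\oplus\NN$, so no section contains $e_0e_1$ at $p$. Applying this to $e^2$, we see that $e(p)$ has no $e_0$ term. So $e^2\in\NN$, and (\ref{lin}) gives $Z(v)=0$ when $\theta_v(0)\ne0$. If $\theta_v(0)=0$, the quadratic term of $\theta_v$ is a section of $\Sym^2E$. Its coefficient of $e_0e_1$ at $p$ is $a_v'(0)\,\partial_1b_v(0)$. By (\ref{alt}) we get $Z(v)=0$ again.

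\medskip
Put $\kappa_v(z)=\theta_v(z)\theta_v(-z)$. On a smooth fibre this is a section of $\OO(2\Theta)$. Let $v_1,v_2,v_3$ be nonzero and distinct up to sign. If a linear combination of the $\kappa_{v_i}$ has no constant term, its quadratic term lies in $\NN$, since at $p$ it is even in $z_0$. There are two possibilities. The first is that these quadratic terms span $\NN$ and $\dim\NN=2$. The second is that a nontrivial combination vanishes to order $4$ on the zero section.

On an indecomposable principally polarized abelian threefold, the sections of $\OO(2\Theta)$ vanishing to order $4$ at the origin form a $1$-dimensional space \cite[Prop.~1.1]{gg}. Here this space is spanned by $\theta^2$. So in the second case, with $v_0=0$, we have a relation
\begin{equation}\label{rel}
\textstyle\sum_{i=0}^3\alpha_i\kappa_{v_i}=0,\qquad(\alpha_1,\alpha_2,\alpha_3)\in\C^3\setminus\{0\}.
\end{equation}
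The coefficient $\alpha_0$ is a function on $C$. It is holomorphic at $p$, since $\theta$ does not vanish on the whole fibre there.

\step{5}{If {\rm(\ref{rel})} holds, then $Z(v_1)=Z(v_2)=Z(v_3)=0$.}

At $p$ write $\kappa_{v_i}=P_iQ_i$, where $P_i(z)=a_{v_i}(z)a_{v_i}(-z)$ and $Q_i(z)=b_{v_i}(z)b_{v_i}(-z)$. For $i>0$ the function $P_i/P_0$ is a nonzero multiple of $\wp-\wp(v_i)$. By Step 2, $P_0,\dots,P_3$ are therefore pairwise independent vectors of a $2$-dimensional space.

In case (II) we have $Q_i=B_i(z_1)P_i^*(z_2)$, and by symmetry the $P_i^*$ have the same property. Let $\{i,j,k,l\}=\{0,1,2,3\}$. Apply to (\ref{rel}) a linear form that kills $P_k$ and one that kills $P_l^*$. We find that $\alpha_iB_i$ is a nonzero multiple of $\alpha_jB_j$. So all the $B_i$ are proportional to $B_0$. Comparing divisors, each $v_i$ is trivial on $B$. Then $b_{v_i}$ is even in $z_1$, and Step 2 gives $Z(v_i)=0$.

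We now show that case (I) cannot occur. For $i>0$ let $\Delta_i$ be the unique divisor in $|\omega_G+v_i|$. The zeros of $Q_i$ on $\Theta_G$ correspond to the smooth points of $G$ lying on $\Delta_i+\si\Delta_i$. Applying to (\ref{rel}) a linear form that kills one of $P_1,P_2,P_3$, we see that $Q_1,Q_2,Q_3$ are proportional modulo $Q_0$. So this finite set does not depend on $i$.

A Cartier divisor of degree $2$ through a singular point is concentrated there. Hence, if the set is not empty, the three divisors $\Delta_i$ consist of smooth points and have the same image in $G/\si=\pp^1$. Up to $\si$ there are at most two such divisors. Since $\si$ acts as $-1$ on $J_G$, this contradicts Step 2.

So each $\Delta_i$ is concentrated at a singular point. On the partial normalization at that point, $\Delta_i$ pulls back to a fibre of the map to $\pp^1$, and so $v=v_i$ becomes trivial. As $v_G$ is a nonzero torsion element, the point is a node and $v_G$ lies in the corresponding subgroup $\C^*\subset J_G$.

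Take linear coordinates $(x,y)$ on the Lie algebra such that this subgroup is $y=0$, with parameter $e^{2x}$. The determinant defining $\Theta_G$ is affine in the gluing parameter at the node. Moreover $\Theta_G$ is transversal to $\C^*$ at $0$, since $e_2$ has nonzero residue at the node. So near $\C^*$ it has equation $\sinh(x-\gamma(y))=0$, with $\gamma$ odd. Rosenlicht's theorem on each coset of $\C^*$, together with (\ref{norm}), gives
$$\frac{b_v}{b_0}=c\,\frac{\sinh(x+v-\gamma(y))}{\sinh(x-\gamma(y))},\qquad c\in\C^*.$$
Thus $db_v(0)$ is a nonzero multiple of $\cosh(v)\,e_2$. By Step 2, $\cosh v=0$, that is, $v_G$ is the element of order $2$ of $\C^*$. So $v_1,v_2,v_3$ belong to three different nodes of $G$, contrary to Lemma \ref{fibres}, i).

\medskip
By Steps 3, 4 and 5, we have $\bar T\cong\Z_2^2$.

\step{6}{The group $\bar T$ is not isomorphic to $\Z_2^2$.}

Since $R$ is irreducible, no pair of Weierstrass points of $F$ is invariant under the monodromy. So the three nonzero elements of $\bar T$ are partitions of the Weierstrass points into two sets of four. We can write $F$ as $y^2=u_1u_2u_3u_4$, with $u_i(x)$ quadratic, so that they are the partitions $v=\{ij|kl\}$.

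Normalize $\kappa_v(0)=1$, and pull $\kappa_v$ back to $F\times F$ by the difference map. Primes will denote values on the second factor. By the formula for the Szeg\H{o} kernel of a hyperelliptic curve \cite[p.~13]{fay}, the result is
\begin{equation}\label{szego}
2+\frac{u_iu_ju_k'u_l'+u_i'u_j'u_ku_l}{yy'},
\end{equation}
up to a factor independent of $v$.

Suppose first that (\ref{rel}) holds. By (\ref{szego}), the four distinct functions $\rho_i=u_i/u_i'$ have constant cross-ratio. So, on a curve where two of them coincide, a third coincides with them. Now $\rho_i=\rho_j$ on the graph of the involution of $\pp^1$ defined by $u_i/u_j$. Hence the pencil spanned by any two of the $u_i$ contains a third, and so all four lie in one pencil. The involution of this pencil has exactly one lift to $F$ without fixed points. This lift defines an involution of $S$, contradicting Theorem \ref{known}, iii).

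Otherwise, the quadratic terms of the differences $\kappa_v-\kappa_{v'}$ span $\NN$, and $e^2\in\NN$ by Step 4. Expanding (\ref{szego}) along the diagonal, we see that the quadratic differential $e^2$ is a linear combination, with constant coefficients, of the products
\begin{equation}\label{prod}
d\log(u_i/u_l)\cdot d\log(u_j/u_k).
\end{equation}

Consider a singular point of a fibre of $g$ that does not lie over $A\cap A'$. It arises from a collision of branch points. The elements of $\bar T$ extend to torsion bundles on $X$, so they are trivial on the vanishing cycles. Therefore the colliding points are the roots of a single $u_i$. So the point is a node, the products (\ref{prod}) have at most simple poles on its branches, and $e$ has zero residue there.

Thus $g$ is semistable, and the residues of the Gauss--Manin connection $\nabla$ kill $e$. So $\nabla e$ has no poles. Since $H^0(E^*\otimes K)=H^0(E\otimes K)=0$, we get $\nabla e=0$. Then the monodromy of $f$ has a nonzero invariant in $H^1(F,\C)$, contradicting $q(S)=0$.

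\medskip
We have shown that $\bar T/\pm1$ has at most three elements. This means that $\bar T\cong\Z_n$ with $n\le5$.

\step{7}{The $2$-torsion of $T$ is the subgroup $\Z_2^4$ in {\rm(\ref{tors})}.}

Let $\xi\in T$ have order $2$. The bundle $\xi\otimes\si^*\xi$ comes from the rational surface $S/\si$, so it is trivial. Hence $\si$ lifts to the \'etale double cover defined by $\xi$. As $R$ is connected, one lift is an involution fixing every point over $R$. If $\xi|_F$ were nontrivial, we would get an involution with $16$ fixed points on a curve of genus $5$. This is impossible.

\medskip
So $T$ has $2$-rank $4$ and $2T\cong\Z_n$. Therefore $T\cong\Z_2^3\times\Z_{2n}$.
\end{proof}

\section{The examples}

It remains to prove iii) and iv) of Theorem \ref{main}. We need a lemma on homology, and a supply of curves of genus $3$.

\begin{lem}\label{homology}
Let $Y\to\pp^1$ be a genus $3$ fibration with general fibre $F$, whose multiple fibres are $k\ge1$ double fibres. Let $H$ be the group of coinvariants of the monodromy on $H_1(F)$. There is an exact sequence
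$$H\to H_1(Y)\to\Z_2^{k-1}\to0.$$
The first map is injective if there is only one reducible fibre, and it has the form $A+A'$ or $2(A+A')$ with $A,A'$ irreducible and $A^2=-1$.
\end{lem}
\begin{proof}
Let $Y^0\to B^0$ be the smooth part of the fibration. The group $H_1(Y^0)$ is an extension of $H_1(B^0)$ by $H$. We obtain $H_1(Y)$ by killing the meridians of the components of the singular fibres, and the relations among these meridians come from $H_2(Y)$. This gives the sequence.

Let $\Lambda\subset H^2(Y,\Z)/\text{torsion}$ be the lattice spanned by these components. A combination of meridians lies in $H$ exactly when its coefficients define a linear form on $\Lambda$. By Poincar\'e duality, it is enough to show that $\Lambda$ is primitive. It is spanned by $A$ and by a half fibre $D$, which is orthogonal to $A$. The class $D$ is primitive, because $K_YD=2$ and no class has square $0$ and canonical degree $1$. Since $A^2=-1$, the claim follows.
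\end{proof}

\begin{lem}\label{curves}
For $n=1,\dots,5$ there exist a smooth hyperelliptic curve $F$ of genus $3$, an involution $\iota$ of $F$ without fixed points, and a map $\phi\colon F\to A$ of degree $4$ to an elliptic curve, such that:
\begin{itemize}
\item[i)] $\phi$ sends two Weierstrass points to each point of $A[2]$;
\item[ii)] $H_1(A)/\phi_*(1-\iota_*)H_1(F)\cong\Z_n$;
\item[iii)] no automorphism of $F$ other than the identity covers a translation of $A$;
\item[iv)] the deformations of $(F,\iota,\phi)$ with $F$ hyperelliptic form a $1$-dimensional family.
\end{itemize}
\end{lem}
\begin{proof}
Let $\alpha$ be a root of $x^2+(n-3)x+2$. It is not real, it has norm $2$, and $\Z[\alpha]/(\alpha-1)\cong\Z_n$. Put $A_0=\C/\Z[\alpha]$. On $W=A_0^3$, with the product polarization, define
$$\iota(x_1,x_2,x_3)=(x_3,x_2,x_1),\qquad\phi(x_1,x_2,x_3)=\alpha x_1+x_2+x_3.$$
The dual of $\phi$ is $\phi^*x=(\bar\alpha x,x,x)$, and $\phi\phi^*=4$.

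Let $\mathcal D$ be the locus in Siegel space where $\iota$ is holomorphic and the image $\Pi$ of $\phi^*$ is a complex subspace. The real plane $\Pi$ maps injectively to both eigenspaces of $\iota$. So a point of $\mathcal D$ is given by complex structures on the planes $\Pi$ and $(\Pi+\iota\Pi)^\perp$, and $\mathcal D$ is a product of two half planes.

We identify theta characteristics with quadratic forms on $2$-torsion points. Let $\nu$ be the odd form on $A_0[2]$. Since $\bar\alpha$ has rank $1$ on $A_0[2]$, the form $\nu\circ\bar\alpha$ is linear and nonzero. So $\nu'=\nu+\nu\circ\bar\alpha$ is even. The form $\mu=\nu\oplus\nu'\oplus\nu$ is then even, and it vanishes on $\phi^*A_0[2]$. Its theta constant vanishes at $W$. Let $\mathcal C\subset\mathcal D$ be the zero locus of this theta constant.

We claim that, near $W$, the only decomposable point of $\mathcal C$ is $W$. At such a point one of the three factors of $W$ splits off. If it is an outer factor, then all three split off, because of $\iota$. If only the middle one does, the theta constant is a product of even theta constants of an elliptic curve and of a genus $2$ Jacobian, so it is not zero. If all three split off, they are isomorphic and $\alpha$ is an endomorphism, so the point is $W$. This proves the claim.

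The points of $\mathcal D$ where the middle factor splits off form a curve through $W$. Hence $\mathcal C\ne\mathcal D$, and $\mathcal C$ is a curve. A point of $\mathcal C\setminus\{W\}$ close to $W$ is the Jacobian of a smooth hyperelliptic curve $F$, and $\mu$ is the form of its $g^1_2$. By Torelli's theorem $\iota$ acts on $F$. The quotient has genus $2$, so the action is free. The Abel--Jacobi map based at a Weierstrass point gives $\phi\colon F\to A$. Properties ii) and iv) are now clear.

The pull-back of the difference of two points of $A[2]$ is the class of the set of Weierstrass points over them. This class is nonzero and $\mu$ vanishes on it, so the set has four elements. This gives i).

For $F$ close to $W$, an automorphism as in iii) induces a polarized automorphism $\gamma$ of $W$ that preserves $\mu$ and satisfies $\phi\gamma=\phi$. It preserves the middle factor, the only one where $\mu$ is even. It preserves the other two, on which $\phi$ has different degrees. Since $\phi$ is an isogeny on each factor, $\gamma=1$.
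\end{proof}

\begin{thm}\label{examples}
For $n=1,\dots,5$ there is a $2$-dimensional family of minimal surfaces of general type with $p_g=0$, $K^2=7$, non-birational bicanonical map and $H_1\cong\Z_2^3\times\Z_{2n}$. They have a hyperelliptic genus $3$ fibration with five double fibres, whose reducible fibre is not double.
\end{thm}
\begin{proof}
Take $(F,\iota,\phi)$ as in Lemma \ref{curves}, close to $W$.

\step{1}{$F$ is a fibre of a fibration on a blow-up $X_0$ of $A\times\pp^1$.}

Let $\epsilon_1,\dots,\epsilon_4$ be the points of $A[2]$. Let $r\colon A\to\pp^1$ be the quotient by $-1$, with the values $c_k=r(\epsilon_k)$ finite. The map $\phi$ induces a map $\bar\phi\colon\pp^1\to\pp^1$ of degree $4$. By Lemma \ref{curves}, i), its fibre over $c_k$ is the sum of two branch points of $F$ and a divisor $2x_k$.

Let $\mathcal E\subset\OO_{\pp^1}(4)^2$ be the sheaf of pairs $(P,Q)$ such that
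$$P-c_kQ=(x-x_k)^2u_k,\qquad k=1,\dots,4,$$
with $u_k$ regular. It has degree $0$, and $\bar\phi$ gives a section without zeros. So $\mathcal E\cong\OO^2$, and the curves $P=rQ$ form a pencil on $A\times\pp^1$. Its base points are the $(\epsilon_k,x_k)$, with ideals $((x-x_k)^2,r-c_k)$. Blowing them up once, we get a genus $3$ fibration $X_0\to\pp^1$. The curve $F$ is a fibre, and $(-1,{\rm id})$ is the hyperelliptic involution.

Consider any member $(P,Q)$. No $u_k$ is zero, since otherwise $Q$ would have three double roots. If $P$ and $Q$ are coprime, the fibre is $y^2=u_1u_2u_3u_4$, and the quadratic polynomials $u_k$ are pairwise coprime.

A common root of $P$ and $Q$ must be some $x_k$, and it is then a root of the three $u_j$ with $j\ne k$. So there are at most two common roots. They are simple, for otherwise the three squares $(x-x_j)^2$, $j\ne k$, would lie in a pencil. The fibre then consists of the corresponding curves $A\times x_k$, of self-intersection $-1$, and of the double cover branched on $u_1u_2u_3u_4/\gcd(P,Q)^2$. This polynomial has at most double roots.

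So all fibres are stable, and all nodes are fixed by the hyperelliptic involution. Since $\chi_{\rm top}(X_0)=4$, there are $12$ nodes. Four of them are separating.

\step{2}{The quotient of $X_0$ by $A[2]$.}

Let $A[2]$ act on $A$ by translations, and on $\pp^1$ by the projectivities that permute the $x_k$ in the same way as the $\epsilon_k$. This gives a free action on $X_0$ which preserves the fibration. By Lemma \ref{curves}, iii), the stabilizer of $F$ is trivial. So $S_0=X_0/A[2]$ has a genus $3$ fibration with three double fibres, and $F$ is a smooth fibre.

Since $b_2(S_0)=3$, there is just one reducible fibre, and it is as in Lemma \ref{homology}. We have $H_1(S_0)=H_1(A/A[2])$. Hence $\phi_*\colon H_1(F)\to H_1(A)$ is the projection onto the coinvariants of the monodromy of $S_0$.

We check that the reducible fibre is not double. Otherwise some member $(P,Q)$ has two common roots. Then $P/Q$ has degree $2$, sends each $x_k$ to $c_k$, and is ramified at two of the $x_k$. So a cross-ratio of the $c_k$ is the square of a cross-ratio of the $x_k$.

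Now let $F$ tend to the chain of three elliptic curves with Jacobian $W$. The $c_k$ stay distinct. On the first component $\phi$ is an isogeny of degree $2$. It is \'etale, and two of the $\epsilon_k$ are not images of $2$-torsion points. So exactly two of the $x_k$ tend to points of the quotient line of this component other than the node, and they stay distinct. In the coordinate of this line, the other two tend to the node. Thus the cross-ratios of the $x_k$ degenerate, and the above equality fails for $F$ close to $W$.

\step{3}{Smoothing.}

Let $\Z_2$ act on $F\times\pp^1$ by $(\iota,-1)$. The quotient has two double fibres. Glue it to $S_0$ along a smooth fibre $F$. We get a twisted stable map, in the sense of \cite{av},
$$\mathcal B_0=[\pp^1/A[2]]\cup[\pp^1/\Z_2]\longrightarrow\HH$$
to the smooth $5$-dimensional stack of stable hyperelliptic curves of genus $3$. The curve $\mathcal B_0$ has five orbifold points of order $2$ and one ordinary node, so it has two deformation parameters. Let $\mathcal T$ be the pull-back of the tangent bundle of $\HH$. By the obstruction theory and the Riemann--Roch formula of \cite{agv}, every component of the deformation space of the map has dimension at least
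$$\chi(\mathcal T)+2=\deg\mathcal T+5-\tfrac12\textstyle\sum_i r_i(\mathcal T)+2.$$

The deformations of a fibre that preserve a free involution are those of its quotient of genus $2$, and they are all hyperelliptic. So $r_i(\mathcal T)=5-3=2$.

To compute the degree, recall that the log canonical class of $\overline M_{0,8}$ is $\frac57B_2+\frac87B_3+\frac97B_4$, where $B_j$ is the boundary divisor along which $j$ points collide. In terms of the usual boundary classes of $\HH$, we have $B_2=\frac12\xi_0$, $B_3=2\delta_1$ and $B_4=\xi_1$. Hence
$$K_{\HH}=-\tfrac9{14}\xi_0+\tfrac97\delta_1+\tfrac27\xi_1.$$
By Step 1, the classes $\xi_0,\delta_1,\xi_1$ have degrees $2,1,0$ on $\mathcal B_0$. So $\deg\mathcal T=0$, and the dimension is at least $2$.

Now consider a deformation in which the node persists. The map stays constant on the second component. On the first we get an equivariant deformation of $X_0$, with its fibration and its hyperelliptic involution. The four exceptional curves persist, and we contract them. The group $A[2]$ has no invariant vector field on $\pp^1$, so the invariant part of $H^1(T_{A\times\pp^1})$ is $H^1(T_A)$. The contracted surface is therefore again a product, with the same actions.

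The four points form an orbit on the fixed locus of $(-1,{\rm id})$, and the fibres are invariant curves singular at these points. So the fibration is the one obtained in Step 1 from the fibre at the node. Thus the deformed map is determined by a deformation of $(F,\iota,\phi)$. By Lemma \ref{curves}, iv), the locus where the node persists has dimension $1$. It is defined by one equation, so the deformation space has dimension $2$ and its general point has smooth base.

\step{4}{The invariants.}

Let $S$ be the total space of the family of curves given by such a point, close to the original one. Smoothness of the total space and freeness of the actions of the stabilizers are open conditions. So $S$ is a smooth surface, with a hyperelliptic genus $3$ fibration having five double fibres. The relative dualizing sheaf is nef and relatively ample, and the orbifold base has canonical degree $\frac12$. Hence $K_S$ is ample.

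The Hodge bundle of $X_0$ has degree $2$, so that of $S$ has degree $\frac12$ on the orbifold base. By (\ref{rr}), $\chi(\OO_S)=1$. The supports of the fibres have three nodes in all, so $\chi_{\rm top}(S)=-8+10+3=5$ and $K_S^2=7$.

The base is the union of two discs, corresponding to the components of $\mathcal B_0$. Over the first, $S$ is a small deformation of the complement of a neighbourhood of $F$ in $S_0$. The monodromy over this disc contains that of $S_0$. It still preserves $\phi_*$, since this part of $S$ maps continuously to $A/A[2]$. Over the second disc the monodromy is generated by $\iota$. By Step 2 and Lemma \ref{curves}, ii), the group of coinvariants is $\Z_n$.

So $H_1(S)$ is finite, $p_g(S)=q(S)=0$ and $b_2(S)=3$. The only reducible fibre is therefore the deformation of that of $S_0$, and it is not double. By Lemma \ref{homology}, $H_1(S)$ has order $16n$.

The hyperelliptic involution has $7$ isolated fixed points on $S_0$, two on each double fibre and one at the separating node. It has $4$ on $(F\times\pp^1)/\Z_2$. So it has $11=K_S^2+4$ isolated fixed points on $S$. The system $|2K_S|$ has no base points by Reider's theorem, and so the bicanonical map factors through this involution by \cite[Prop.~2.1]{mp2}.

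Finally, $A[2]$ permutes the curves $\epsilon_k\times\pp^1$ transitively, so the fixed curve on $S$ is irreducible. Hence $S$ is not an Inoue surface, and Theorem \ref{bound} gives $H_1(S)\cong\Z_2^3\times\Z_{2n}$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{known}, iv) and Theorems \ref{bound} and \ref{examples}.

\begin{rem}
{\rm i) The six groups in Theorem \ref{main} are pairwise non-isomorphic. So the surfaces in question lie in at least six connected components of the moduli space. By Theorem \ref{main}, iv), the question of \cite{mp2} on the reducible fibre has a negative answer for each of the five groups other than that of the Inoue surfaces.

ii) Theorem \ref{main} classifies the homology groups, but not the deformation types. We do not determine the number of components for a given $n$, and we do not prove that every surface in case ii) deforms to one of those of Theorem \ref{examples}.}
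\end{rem}

\end{document}
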